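\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TildeO}{\widetilde O}

\title{Bi-Criteria Clustering:\\ Nearly-Linear Time Algorithms and Nearly Tight Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cluster of a graph is a vertex set of high \emph{inner} conductance and low \emph{outer} conductance. Oveis Gharan and Trevisan (SODA 2014) proposed this measure and asked whether the best clustering under it can be approximated efficiently. Their algorithm has a quadratic loss and a further loss polynomial in the number $k$ of clusters. The sharper guarantees of Sun, Zhang and Zhou (2026) require near-optimal sets as part of the input.

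We answer the question, and show that the answer depends on whether the clusters have to cover the graph.
\begin{enumerate}
\item In an \emph{arbitrary} graph, \emph{all} clusters whose inner conductance is $\Omega(\eps^{-1}\log n)$ times their outer conductance can be approximately recovered in nearly-linear time, with a loss of only $1+\eps$ in outer conductance. In particular, if $\rho_G(k+1)/\rho_G(k)=\Omega(\log n)$, then the guarantees of Sun, Zhang and Zhou can be obtained from the graph alone, in $\TildeO(m)$ time for every $k$.
\item For all values of the parameters, the problem of finding $k$ disjoint clusters has a polylogarithmic bi-criteria approximation that runs in $\TildeO(m)$ time and returns exactly $k$ clusters.
\item If the clusters must form a partition, then it is \textsf{NP}-hard to approximate the inner conductance within $\Omega(k/\log k)$ for fixed $k$, and within $n^{\Omega(1)}$ in general, even for extremely well separated clusters. Hence the factor $k$ lost by the known partitioning procedures is optimal as an approximation ratio, up to a factor of $O(\log k)$.
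\end{enumerate}
\end{abstract}

\section{Introduction}

What is a good clustering of a graph, and can one be found efficiently? Kannan, Vempala and Vetta~\cite{KVV04} argued that the first question calls for two criteria. Oveis Gharan and Trevisan~\cite{GT14} turned these into two conditions on every single cluster: it should be hard to split, and it should be weakly attached to the rest of the graph. This paper is about the second question.

Let $G=(V,E,w)$ be an undirected weighted graph with $n$ vertices and $m$ edges, and let $\vol(S)$ be the total degree of $S\subseteq V$. The \emph{outer conductance} and the \emph{inner conductance} of a nonempty set $S$ are
\[
\phi_G(S)\triangleq\frac{w(S,V\setminus S)}{\vol(S)}
\qquad\text{and}\qquad
\phi(G\{S\})\triangleq\min_{\emptyset\ne W\subsetneq S}\frac{w(W,S\setminus W)}{\min\{\vol(W),\vol(S\setminus W)\}},
\]
where a single vertex has inner conductance $1$. As in \cite{SZZ26}, volumes are measured in $G$. Measuring them in the induced subgraph gives the quantity $\phi(G[S])\ge\phi(G\{S\})$ used in \cite{GT14}. We call $S$ a \emph{$(\varphi,p)$-cluster} if $\phi(G\{S\})\ge\varphi$ and $\phi_G(S)\le p$. The \emph{$k$-way expansion} $\rho_G(k)$ is the minimum of $\max_i\phi_G(A_i)$ over all pairwise disjoint nonempty sets $A_1,\ldots,A_k$.

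Oveis Gharan and Trevisan proved that a constant gap between $\rho_G(k)$ and $\rho_G(k+1)$ forces the existence of $k$ disjoint $(\Omega(\rho_G(k+1)),\rho_G(k))$-clusters, and that these extend to a partition at the cost of a factor $O(k)$ in each criterion. Sun, Zhang and Zhou~\cite{SZZ26} recently carried out both constructions in nearly-linear time, provided that $k$ disjoint sets of near-optimal conductance are given. Without such sets, the algorithms of both papers return fewer than $k$ parts, with inner conductance $\Omega(\lambda_k^2/k^4)$ and outer conductance $O(k^6\sqrt{\lambda_{k-1}})$, where $\lambda_i$ is the $i$-th smallest eigenvalue of the normalized Laplacian. These bounds can be polynomially far from the best clustering of the given graph. The conclusion of \cite{GT14} asks for an efficient \emph{bi-criteria approximation algorithm}: if $G$ has $k$ disjoint $(\varphi,p)$-clusters, how close to $\varphi$ and $p$ can one get?

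\subsection{Our Results}

Throughout the paper, degrees are positive, loops are allowed, and weights are integers bounded by a polynomial in $n$. The parameters $\eps,\varphi,p$ lie in $[n^{-O(1)},1]$. Our algorithms are randomized and succeed with high probability, and $\TildeO(\cdot)$ hides factors polylogarithmic in $n$. We write $\gamma=O(\log n)$ for the approximation ratio of the sparse cut routine in Lemma~\ref{lem:oracle}. If polynomial time is allowed, then Theorem~\ref{thm:all} and Corollary~\ref{cor:gap} hold with $\gamma=O(\sqrt{\log n})$.

Our first result finds every well-separated cluster at once. It makes no assumption on the number of clusters, on their sizes, or on the rest of the graph.

\begin{theorem}\label{thm:all}
There is a constant $C$ with the following property. Given $G$ and $\eps,\varphi,p$ with $\varphi\ge C\gamma p/\eps$, Algorithm~\ref{alg:find} runs in $\TildeO(m/\eps)$ time and outputs a family $\mathcal B$ of pairwise disjoint sets such that
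\begin{itemize}
\item[\textup{(i)}] every $B\in\mathcal B$ satisfies
\[
\phi_G(B)\le(1+\eps)p\qquad\text{and}\qquad\phi(G\{B\})\ge\frac{\eps\varphi}{C\gamma};
\]
\item[\textup{(ii)}] for every $(\varphi,p)$-cluster $S$ of $G$ there is $B(S)\in\mathcal B$ with
\[
\vol(S\triangle B(S))\le\frac{C\gamma p}{\eps\varphi}\cdot\vol(S),
\]
and $B(S)\ne B(S')$ whenever the clusters $S$ and $S'$ are disjoint.
\end{itemize}
\end{theorem}

The values of $\varphi$ and $p$ need not be known, since $O(\eps^{-1}\log^2n)$ choices cover all scales. Combining Theorem~\ref{thm:all} with a separate argument for weakly separated clusters, we answer the question of \cite{GT14} for all parameters.

\begin{theorem}\label{thm:approx}
Suppose that $G$ contains $k$ pairwise disjoint $(\varphi,p)$-clusters. Given $G,k,\varphi,p$, one can find in $\TildeO(m)$ time $k$ pairwise disjoint sets $B_1,\ldots,B_k$ such that, for every $i\in[k]$,
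\[
\phi(G\{B_i\})=\Omega(\varphi/\log n)\qquad\text{and}\qquad\phi_G(B_i)=O(p\log^2n\log\log n).
\]
In polynomial time the two bounds improve to $\Omega(\varphi/\sqrt{\log n})$ and $O(p\log^{1.5}n\log\log n)$.
\end{theorem}

Neither the approximation factors nor the running time depend on $k$. Under a gap between $\rho_G(k)$ and $\rho_G(k+1)$, the logarithmic losses disappear.

\begin{corollary}\label{cor:gap}
There is a constant $C'$ with the following property. Let $2\le k<n$, and suppose that $\rho_G(k+1)\ge C'\gamma\rho_G(k)/\eps>0$. Given only $G$, $k$ and $\eps$, one can find in $\TildeO(m/\eps^2)$ time
\begin{itemize}
\item[\textup{(i)}] $k$ pairwise disjoint $\big(\rho_G(k+1)/4,\ (1+\eps)\rho_G(k)\big)$-clusters;
\item[\textup{(ii)}] a partition of $V$ into $k$ sets, each a $\big(\rho_G(k+1)/(53k),\ 8k\rho_G(k)\big)$-cluster.
\end{itemize}
\end{corollary}

This removes from \cite[Corollary~1.3]{SZZ26} both the initial sets and the factor $k$ in the running time. The price is a gap of order $\gamma$. We do not know how to dispense with initial sets under a constant gap.

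Next we turn to partitions. Suppose that $V$ has a partition into $k$ $(\varphi,p)$-clusters. Then $\rho_G(k)\le p$. Moreover $\rho_G(k+1)\ge\varphi$, because among any $k+1$ disjoint sets there is one that holds at most half of the volume of every part. So Corollary~\ref{cor:gap}(ii) is an $O(k)$-approximation when $\varphi\ge C'\gamma p$. The factor $k$ is known to be necessary in comparison with $\rho_G(k+1)$, since some graphs have no better partition~\cite{GT14}. This leaves open what can be achieved on graphs that do have one. We prove that the loss is essentially the same.

Fix an arbitrary constant $c>0$. The problem $\textsc{GapPartition}(k,\varphi,r)$ is to distinguish between the following two cases.
\begin{itemize}
\item \textsc{Yes}: $V$ has a partition into $k$ sets, each a $(\varphi,\varphi/n^c)$-cluster.
\item \textsc{No}: every partition of $V$, into any number of parts, has a part of outer conductance at least $\varphi$ or a part of inner conductance at most $\varphi/r$.
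\end{itemize}

\begin{theorem}\label{thm:hard}
The following statements hold for every constant $\zeta\in(0,1)$.
\begin{itemize}
\item[\textup{(i)}] For every sufficiently large fixed $k$, \textsc{GapPartition} is \textsf{NP}-hard with $r=\Omega(k/\log k)$. If $k$ is part of the input, it is \textsf{NP}-hard with $k\ge n^{1/4}$ and $r=k^{1-\zeta}$. Here $\varphi$ is part of the input. If the inner conductance of a part $P$ is defined as $\phi(G[P])$, then both statements hold with $\varphi=1/3$.
\item[\textup{(ii)}] For every constant $r\ge2$ there is $k=r^{O(1)}$ such that $\textsc{GapPartition}(k,1/4,r)$ is \textsf{NP}-hard. If $k$ is part of the input, then the problem with $\varphi=1/4$ and $r=2^{(\log n)^{1-\zeta}}$ has no polynomial-time algorithm unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{\operatorname{polylog}n})$.
\end{itemize}
\end{theorem}

Part (i) shows that the partitioning procedure of \cite{SZZ26} has the best possible approximation ratio for inner conductance, up to a factor of $O(\log k)$. Part (ii) rules out Cheeger-type guarantees such as $\varphi^{O(1)}/\operatorname{polylog}n$. On the graphs in both parts, with $c$ large, Corollary~\ref{cor:gap}(i) finds $k$ clusters of nearly optimal quality that miss only an inverse polynomial fraction of the volume. All of the difficulty lies in assigning that fraction.

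\subsection{Related Work}

Spectral clustering~\cite{PSZ15} and local clustering~\cite{ALM13,OZ14} recover clusters when a \emph{spectral} measure of their inner connectivity dominates their outer conductance. In terms of conductance, this requires $p\lesssim\varphi^2$ in the worst case. Theorem~\ref{thm:all} requires $p\lesssim\varphi/\gamma$, which is a weaker condition whenever $\varphi\ll1/\gamma$.

Two further lines of work control one criterion each. Higher-order Cheeger inequalities~\cite{LOT14}, whose sharp form $\rho_G(k)=O(\sqrt{\lambda_k\log k})$ is due to Li~\cite{Li26}, and the algorithm of Louis and Makarychev~\cite{LM14} bound outer conductance. Expander decompositions~\cite{SW19,ADK23,BJS26,Ana26} bound inner conductance and the \emph{total} weight of crossing edges. A bound on the total does not protect any particular cluster, and in general the parts cannot be matched with a given family of $k$ clusters. Table~\ref{tab:comparison} compares the results that control both criteria.

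Our algorithms are assembled from known operations. The recursion follows~\cite{KVV04,SW19}. Improving a cut by a flow goes back to Andersen and Lang~\cite{AL08}, and our two flow networks are those of \textsc{PenalizedMinCut} and \textsc{Fair-Cut Trimming} in \cite{SZZ26}. The new point is Lemma~\ref{lem:survive}: if every cut of the recursion is improved in this way, then the damage done to a cluster does not accumulate, however deep the recursion is. Lemma~\ref{lem:tree} is a variant of a result of Daneshgar and Javadi~\cite{DJ12}. Our hardness results resemble those for confluent flows~\cite{SV17} in that every vertex has to commit to one sink, but the reductions are different.

\begin{table}[ht]
\centering
\caption{Algorithms with both an inner and an outer conductance guarantee. Constant factors are omitted, and $g=\rho_G(k+1)/\rho_G(k)$.}
\label{tab:comparison}
\vspace{0.5em}
\resizebox{\textwidth}{!}{
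\begin{tabular}{@{}llcccc@{}}
\toprule
Reference & Assumption & Output & Inner & Outer & Time\\
\midrule
\cite{GT14}, \cite{SZZ26} & $\lambda_k>0$ & $\ell$-partition, $\ell<k$ & $\lambda_k^2/k^4$ & $k^6\sqrt{\lambda_{k-1}}$ & $\operatorname{poly}(n)$, $\TildeO(mk^2)$\\
\cite{SZZ26} & optimal sets given, $g\ge2$ & $k$ sets & $\rho_G(k+1)$ & $\rho_G(k)$ & $\TildeO(m)$\\
\cite{SZZ26} & $\alpha$-approximate sets given, $g\gtrsim\alpha$ & $k$ sets & $\rho_G(k+1)$ & $\rho_G(k)$ & $km^{1+o(1)}$\\
\midrule
Corollary~\ref{cor:gap} & $g\gtrsim\log n$ & $k$ sets & $\rho_G(k+1)$ & $\rho_G(k)$ & $\TildeO(m)$\\
Theorem~\ref{thm:all} & $\varphi/p\gtrsim\log n$ & all $(\varphi,p)$-clusters & $\varphi/\log n$ & $p$ & $\TildeO(m)$\\
Theorem~\ref{thm:approx} & $k$ disjoint $(\varphi,p)$-clusters exist & $k$ sets & $\varphi/\log n$ & $p\log^2n\log\log n$ & $\TildeO(m)$\\
\bottomrule
\end{tabular}}
\end{table}

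\section{Preliminaries}

\subsection{Notation}

We write $\partial(S)\triangleq w(S,V\setminus S)$. A loop contributes its weight once to the degree of its vertex and lies in no cut. The cut function of any undirected graph is \emph{posimodular}, that is,
\begin{equation}\label{eq:posi}
\partial(A\setminus B)+\partial(B\setminus A)\le\partial(A)+\partial(B).
\end{equation}

\subsection{Useful Results}

We use fair cuts in the following form.

\begin{lemma}[\cite{LNPS23,LL25}]\label{lem:fair}
Consider an undirected network with $m$ edges, polynomially bounded capacities $c$ and terminals $s,t$, and let $0<\eta\le1$. In $\TildeO(m/\eta)$ time one can compute an $s$-$t$ cut such that
\begin{itemize}
\item[\textup{(a)}] its capacity is at most $1+\eta$ times the minimum;
\item[\textup{(b)}] if $Z$ is either of its sides, $\overline Z$ is the other, and $W\subseteq Z\setminus\{s,t\}$, then $c(W,\overline Z)\le(1+\eta)\,c(W,Z\setminus W)$.
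\end{itemize}
\end{lemma}

Indeed, the cited algorithms return a cut for which some feasible flow uses a $1/(1+\eta)$ fraction of every cut edge, always in the direction from the side of $s$ to the side of $t$. Weak duality gives (a), and flow conservation on $W$ gives (b).

\begin{lemma}[\cite{HMR25,ADK25}]\label{lem:oracle}
There are $1\le\gamma=O(\log n)$ and $b=\Omega(1/\log n)$ with $b\le1/10$ such that the following holds. Given $X\subseteq V$ and $\tau\in(0,1)$, one can compute, in time nearly linear in the size of $G[X]$, a possibly empty set $R\subseteq X$ with
\[
\vol(R)\le\vol(X)/2\qquad\text{and}\qquad w(R,X\setminus R)\le\tau\vol(R).
\]
Moreover, if $\vol(R)<b\vol(X)$, then with high probability every $W\subseteq X$ satisfies
\begin{equation}\label{eq:oracle}
w(W,X\setminus W)\ge\frac{\tau}{\gamma}\cdot\min\{\vol(W\setminus R),\ \vol(X\setminus(W\cup R))\}.
\end{equation}
\end{lemma}

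This is the routine \textsc{SparsestCutApx} of \cite{HMR25}, with the degrees of $G$ as vertex weights; see \cite{ADK25} for capacitated graphs. In polynomial time one can take $\gamma=O(\sqrt{\log n})$ and $b=1/10$, as follows. Start with $Y=X$. While $\vol(X\setminus Y)<\vol(X)/10$ and the algorithm of \cite{ARV09} finds a cut of $G\{Y\}$ with conductance at most $\tau/2$, delete its smaller side from $Y$. At the end $w(Y,X\setminus Y)\le(\tau/2)\vol(X\setminus Y)$ and $\vol(X\setminus Y)\le0.55\vol(X)$, so the one of $Y$ and $X\setminus Y$ with smaller volume serves as $R$.

The last two results are needed only for Theorem~\ref{thm:approx}.

\begin{lemma}[Tree cut sparsifiers]\label{lem:sparsifier}
One can compute a tree $T$ with edge capacities, whose node set contains $V$, with the following property. For every $S\subseteq V$, the minimum capacity of the edges leaving a node set $Z$ with $Z\cap V=S$ lies between $\partial(S)$ and $q\,\partial(S)$. One can take $q=O(\log^2n\log\log n)$ in $\TildeO(m)$ time~\cite{ADK26,HMR25}, and $q=O(\log^{1.5}n\log\log n)$ in polynomial time~\cite{RS14}.
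\end{lemma}

\begin{lemma}[Expander decomposition]\label{lem:ed}
Given $A\subseteq V$ and $p$, one can partition $A$ into sets of inner conductance at least $p$ such that the edges between different sets have total weight at most $\omega p\vol(A)$. One can take $\omega=O(\log^2n)$ in time nearly linear in the size of $G[A]$~\cite{ADK23,ADK25}, and $\omega=O(\log^{1.5}n)$ in polynomial time~\cite{KVV04,ARV09}.
\end{lemma}

\section{Finding All Clusters in Nearly-Linear Time}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. We set
\[
\eta\triangleq\frac{\eps}{100},\qquad
\theta\triangleq\eta\varphi,\qquad
\psi\triangleq\frac{\theta}{26\gamma},\qquad
\beta\triangleq(1+\eps)p.
\]
With $C=21000$, the assumption $\varphi\ge C\gamma p/\eps$ implies that
\begin{equation}\label{eq:params}
p\le\psi/8\qquad\text{and}\qquad\beta\le\psi/4.
\end{equation}

\subsection{Algorithm}

The algorithm has two phases. The first, \textsc{Decompose}, splits the graph recursively along sparse cuts. A cut that is sparse on the whole may still slice through a small cluster, so every cut is corrected by a flow computation before it is used. The second phase trims every resulting piece and keeps the outcome if its outer conductance is small. See Algorithms~\ref{alg:decompose} and~\ref{alg:find}.

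\begin{algorithm}[ht]
\caption{$\textsc{Decompose}(X)$}\label{alg:decompose}
\begin{algorithmic}[1]
\Require A set $X\subseteq V$
\Ensure A partition of $X$ into \emph{pieces}
\State If $X=\emptyset$, \Return the empty partition.
\State Compute $R\subseteq X$ by Lemma~\ref{lem:oracle} with $\tau=\theta/4$.
\State Add terminals $s,t$ to $G[X]$. Join every $v\in R$ to $s$, and every $v\in X\setminus R$ to $t$, by an edge of capacity $\theta\deg(v)$.
\State Apply Lemma~\ref{lem:fair}, and let $U$ be the set of vertices of $X$ on the side of $s$.
\If{$\vol(R)\ge b\vol(X)$}
\State \Return $\textsc{Decompose}(U)\cup\textsc{Decompose}(X\setminus U)$.
\Else
\State \Return $\textsc{Decompose}(U)\cup\{X\setminus U\}$.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{FindClusters}}\label{alg:find}
\begin{algorithmic}[1]
\Require A graph $G$ and parameters $\eps,\varphi,p$
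\Ensure A family $\mathcal B$ of pairwise disjoint clusters
\State $\mathcal B\gets\emptyset$.
\For{each piece $Y$ of $\textsc{Decompose}(V)$}
\State Add terminals $s,t$ to $G[Y]$. Join every $v\in Y$ to $s$ with capacity $w(v,V\setminus Y)$, and to $t$ with capacity $\beta\deg(v)$.
\State Apply Lemma~\ref{lem:fair}, and let $B$ be the set of vertices of $Y$ on the side of $t$.
\State If $B\ne\emptyset$ and $\phi_G(B)\le\beta$, add $B$ to $\mathcal B$.
\EndFor
\State \Return $\mathcal B$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We first bound the running time, and show that a subset of a piece can have low outer conductance only if it holds most of the piece.

\begin{lemma}\label{lem:pieces}
$\textsc{Decompose}(V)$ runs in $\TildeO(m/\eps)$ time. For every piece $Y$ and every $W\subseteq Y$ with $\vol(W)\le\vol(Y)/2$, it holds that $\partial(W)\ge\psi\vol(W)$.
\end{lemma}

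\begin{proof}
Consider a call on $X$. The computed cut has capacity $w(U,X\setminus U)+\theta\vol(U\triangle R)$. Comparing it with the cut defined by $R$, Lemma~\ref{lem:fair}(a) gives
\[
\theta\vol(U\triangle R)\le2w(R,X\setminus R)\le\theta\vol(R)/2.
\]
Hence $\vol(R)/2\le\vol(U)\le3\vol(R)/2\le3\vol(X)/4$, and every recursive call is made on a set of volume at most $(1-b/2)\vol(X)$. The recursion therefore has depth $O(b^{-1}\log n)$. The calls at any one depth are made on disjoint sets, which gives the running time.

Now let $Y=X\setminus U$ be a piece, so that $\vol(R)<\vol(X)/10$, and let $W$ be as in the statement. Then $\vol(X\setminus(W\cup R))\ge0.4\vol(X)\ge\vol(W\setminus R)/2$, and \eqref{eq:oracle} gives
\[
\vol(W\setminus R)\le\frac{8\gamma}{\theta}\,\partial(W).
\]
Since $W$ lies on the side of $t$, Lemma~\ref{lem:fair}(b) gives $\theta\vol(W\cap R)\le2\partial(W)+2\theta\vol(W\setminus R)$. Therefore
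\[
\vol(W)\le3\vol(W\setminus R)+\frac{2}{\theta}\,\partial(W)\le\frac{26\gamma}{\theta}\,\partial(W).\qedhere
\]
\end{proof}

The next lemma is the key to the analysis. Whenever a cut removes a part of a cluster $S$, we charge the newly cut edges of $S$ to boundary edges of $S$ that leave together with that part. No boundary edge is charged twice.

\begin{lemma}\label{lem:survive}
For every $(\varphi,\varphi/24)$-cluster $S$ there is a piece $Y$ such that
\[
\vol(S\setminus Y)\le\frac{8\,\partial(S)}{\varphi}\qquad\text{and}\qquad\partial(S\cap Y)\le(1+17\eta)\,\partial(S).
\]
\end{lemma}

\begin{proof}
We follow $S$ through the recursion. Let $X_0=V$. The call on $X_j$ splits it into $U$ and $X_j\setminus U$, and we let $X_{j+1}$ be one of these two sets that holds at least half of the volume of $S\cap X_j$. We stop when we reach a set $X_h$ that is returned as a piece, and put $Y=X_h$.

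Let $Z_j=X_j\setminus X_{j+1}$ and $T_j=S\cap Z_j$. We apply Lemma~\ref{lem:fair}(b) to $T_j$ in the network of the call on $X_j$. The edges from $T_j$ to the terminals have total capacity $\theta\vol(T_j)$, and $Z_j\setminus T_j$ is disjoint from $S$. Hence
\[
w(T_j,X_{j+1})\le(1+\eta)\big(w(T_j,V\setminus S)+\theta\vol(T_j)\big).
\]
The set $L_j\triangleq S\setminus X_j$ is the disjoint union of $T_0,\ldots,T_{j-1}$, and $S\setminus L_j\subseteq X_{i+1}$ for all $i<j$. Summing the inequalities above, we obtain
\begin{equation}\label{eq:damage}
w(L_j,S\setminus L_j)\le(1+\eta)\big(w(L_j,V\setminus S)+\theta\vol(L_j)\big).
\end{equation}

We prove by induction that $\vol(L_j)\le8\partial(S)/\varphi$, which is clear for $j=0$. If it holds for $j$, then $\vol(L_j)\le\vol(S)/3$. By the choice of $X_{j+1}$ we then have $\vol(S\setminus L_{j+1})\ge\vol(S)/3$, and so $\vol(S\setminus L_{j+1})\ge\vol(L_{j+1})/2$. The inner conductance of $S$ and \eqref{eq:damage} give
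\[
\frac{\varphi}{2}\vol(L_{j+1})\le w(L_{j+1},S\setminus L_{j+1})\le2\partial(S)+2\theta\vol(L_{j+1}).
\]
Since $2\theta\le\varphi/4$, this completes the induction and proves the first inequality.

For the second, write $L=L_h$. By \eqref{eq:damage} and the first inequality,
\begin{align*}
\partial(S\cap Y)&=\partial(S)-w(L,V\setminus S)+w(L,S\setminus L)\\
&\le\partial(S)+\eta\,w(L,V\setminus S)+2\theta\vol(L)\ \le\ (1+\eta+16\eta)\,\partial(S).\qedhere
\end{align*}
\end{proof}

We are ready to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The pieces are disjoint, so the running time follows from Lemmas~\ref{lem:fair} and~\ref{lem:pieces}.

To prove (i), let $B\in\mathcal B$ be obtained from the piece $Y$. The bound on $\phi_G(B)$ is checked by the algorithm. For every $W\subseteq B$, Lemma~\ref{lem:fair}(b) gives $w(W,V\setminus B)\le2\big(w(W,B\setminus W)+\beta\vol(W)\big)$, and therefore
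\begin{equation}\label{eq:trim}
\partial(W)\le3w(W,B\setminus W)+2\beta\vol(W).
\end{equation}
If $\vol(W)\le\vol(B)/2$, then $\partial(W)\ge\psi\vol(W)$ by Lemma~\ref{lem:pieces}. By \eqref{eq:params} and \eqref{eq:trim}, it follows that $\phi(G\{B\})\ge\psi/6\ge\eps\varphi/(C\gamma)$.

To prove (ii), let $S$ be a $(\varphi,p)$-cluster. By \eqref{eq:params} we have $8p/\varphi\le\eta$, so Lemma~\ref{lem:survive} applies. Let $Y$ be the piece it provides, and put $A=S\cap Y$. Then $\vol(A)\ge(1-\eta)\vol(S)$, and hence
\begin{equation}\label{eq:A}
(1+\eta)\,\phi_G(A)\le\frac{(1+\eta)(1+17\eta)}{1-\eta}\,p<(1-\eta)\beta.
\end{equation}
The last step uses $(1+\eta)(1+17\eta)\le1+19\eta$ and $(1-\eta)^2(1+100\eta)\ge1+96\eta$. In particular $\phi_G(A)<\psi$, so $\vol(A)>\vol(Y)/2$ by Lemma~\ref{lem:pieces}. This shows that disjoint clusters are assigned distinct pieces.

Let $B$ be the set computed from $Y$. In the network of Algorithm~\ref{alg:find}, the cut that puts a set $D\subseteq Y$ on the side of $t$ has capacity $\partial(D)+\beta\vol(Y\setminus D)$. By Lemma~\ref{lem:fair}(a),
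\[
\partial(B)+\beta\vol(Y\setminus B)\le(1+\eta)\big(\partial(A)+\beta\vol(Y\setminus A)\big).
\]
We subtract $\beta\vol(Y)$ from both sides, and use $\vol(Y\setminus A)\le\vol(A)$ and \eqref{eq:A}, to obtain
\[
\partial(B)-\beta\vol(B)\le(1+\eta)\,\partial(A)-(1-\eta)\beta\vol(A)<0.
\]
Thus $B$ is nonempty and belongs to $\mathcal B$, and we set $B(S)=B$.

Since $\phi_G(B)<\psi$, the set $B$ also holds more than half of the volume of $Y$. So Lemma~\ref{lem:pieces} applies to both $A\setminus B$ and $B\setminus A$. Using \eqref{eq:posi} and $\vol(B)\le\vol(Y)\le2\vol(S)$, we get
\[
\psi\vol(A\triangle B)\le\partial(A)+\partial(B)\le3\beta\vol(S)\le6p\vol(S).
\]
Finally $\vol(S\setminus A)\le8p\vol(S)/\varphi\le p\vol(S)/\psi$. Hence $\vol(S\triangle B)\le7p\vol(S)/\psi$, which proves (ii).
\end{proof}

\section{Bi-Criteria Approximation}

In this section we prove Corollary~\ref{cor:gap} and Theorem~\ref{thm:approx}.

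\subsection{Graphs with a Gap}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
We run Algorithm~\ref{alg:find} with accuracy $\eps/3$ for all pairs $\varphi=2^{-i}$ and $p=(1+\eps/3)^{-j}$ that lie in $[1/\vol(V),1]$ and satisfy $\varphi\ge3C\gamma p/\eps$. This takes $\TildeO(m/\eps^2)$ time. Among the runs that output at least $k$ sets we take one with the smallest $p$, and let $B_1,\ldots,B_k$ be any $k$ of its sets.

By \cite[Lemma~4.2(i)]{SZZ26}, there are $k$ disjoint sets of outer conductance at most $\rho_G(k)$ and inner conductance at least $(\rho_G(k+1)-\rho_G(k))/2\ge\rho_G(k+1)/4$. Since $\rho_G(k)\ge1/\vol(V)$ and $C'$ is large, one of our runs has
\[
\rho_G(k+1)/8\le\varphi\le\rho_G(k+1)/4\qquad\text{and}\qquad\rho_G(k)\le p\le(1+\eps/3)\rho_G(k).
\]
By Theorem~\ref{thm:all}(ii), this run outputs at least $k$ sets. Hence the chosen run satisfies $\phi_G(B_i)\le\beta\le(1+\eps/3)^2\rho_G(k)\le(1+\eps)\rho_G(k)$, and in particular $\beta\le\rho_G(k+1)/8$.

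Split some $B_i$ into two nonempty sets. Together with the other $B_j$ they form $k+1$ disjoint sets. So one of the two, say $W$, has $\partial(W)\ge\rho_G(k+1)\vol(W)$. Now \eqref{eq:trim} gives $w(W,B_i\setminus W)\ge\rho_G(k+1)\vol(W)/4$, which proves (i).

For (ii) we use \cite[Theorem~1.1(ii)]{SZZ26}. Given $k$ disjoint sets of conductance at most $\beta\le\rho_G(k+1)/2$, it produces in $\TildeO(m)$ time a $k$-partition with outer conductance at most $4k\beta$ and inner conductance at least $\rho_G(k+1)/(53k)$.
\end{proof}

\subsection{General Graphs}

When $\varphi/p$ is small, it suffices to find any $k$ disjoint sets of low conductance. We do this on a tree.

\begin{lemma}\label{lem:tree}
Let $T$ be as in Lemma~\ref{lem:sparsifier}, and let $p\ge\rho_G(k)$. In time linear in the size of $T$ one can find $k$ pairwise disjoint nonempty subsets of $V$ with outer conductance less than $2qp$.
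\end{lemma}

\begin{proof}
Let $\lambda=2qp$. For a node set $Z$, write $\partial_T(Z)$ for the capacity of the edges leaving it, and $\vol(Z)$ for $\vol(Z\cap V)$. Call $Z$ \emph{good} if $\partial_T(Z)<\lambda\vol(Z)$. If $Z$ is good, then $Z\cap V$ is nonempty and has outer conductance less than $\lambda$. So it suffices to find $k$ disjoint good sets.

We first show that they exist. Let $A_1,\ldots,A_k$ attain $\rho_G(k)$, and let $Z_i$ be an inclusion-minimal minimizer of $\partial_T(Z)$ subject to $Z\cap V=A_i$. Then $Z_i$ is good. For $i\ne j$, the sets $Z_i\setminus Z_j$ and $Z_j\setminus Z_i$ are feasible for $A_i$ and $A_j$ respectively, so by \eqref{eq:posi} they are minimizers too. Minimality gives $Z_i\cap Z_j=\emptyset$.

Now root $T$, and let $c(x)$ be the capacity of the edge above the node $x$, with $c(x)=0$ at the root. From the leaves upward, compute
\[
f(x)=\lambda\vol(\{x\})+\sum_{y\text{ child of }x}g(y),\qquad
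g(x)=\begin{cases}-c(x)&\text{if }f(x)>c(x),\\ \max\{f(x),-c(x)\}&\text{otherwise.}\end{cases}
\]
Call $x$ \emph{marked} if $f(x)>c(x)$. Let $Z(x)$ consist of $x$ and the sets $Z(y)$ of all children $y$ with $g(y)>-c(y)$. By induction, $\lambda\vol(Z(x))-\partial_T(Z(x))=f(x)-c(x)$, and $Z(x)$ is a subtree with top node $x$ in which no other node is marked. Hence the sets $Z(x)$ of the marked nodes are good and pairwise disjoint.

It remains to show that at least $k$ nodes are marked. Every node satisfies $|g(x)|\le c(x)$, and every unmarked node satisfies $g(x)\ge f(x)$. If $Z$ contains no marked node, then
\[
\lambda\vol(Z)\le\sum_{x\in Z}\Big(g(x)-\sum_{y\text{ child of }x}g(y)\Big)\le\partial_T(Z),
\]
because the terms of the edges inside $Z$ cancel. So each of $Z_1,\ldots,Z_k$ contains a marked node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
If $\varphi\ge C\gamma p$, then Theorem~\ref{thm:all} with $\eps=1$ gives at least $k$ disjoint $(\varphi/(C\gamma),2p)$-clusters.

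Otherwise we use $\rho_G(k)\le p$ and Lemma~\ref{lem:tree} to find disjoint sets $A_1,\ldots,A_k$ with $\phi_G(A_i)<2qp$, and apply Lemma~\ref{lem:ed} to each of them. The parts $P$ of $A_i$ satisfy
\[
\sum_P\partial(P)\le\partial(A_i)+2\omega p\vol(A_i)\le2(q+\omega)p\vol(A_i).
\]
Thus some part $B_i$ has $\phi_G(B_i)\le2(q+\omega)p$. Its inner conductance is at least $p>\varphi/(C\gamma)$. Substituting the values of $\gamma$, $q$ and $\omega$ proves both statements.
\end{proof}

\section{Hardness of Partitioning into Clusters}

In this section we prove Theorem~\ref{thm:hard}. Both reductions build a graph with $k$ distinguished vertices, called \emph{hubs}. As a last step, each hub receives a loop whose weight is $H$ times the volume of the graph built so far, where $H=\lceil(n^c+2r)/\varphi\rceil$. This has three consequences, under either definition of inner conductance.
\begin{itemize}
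\item[(H1)] A set containing a hub has outer conductance at most $1/H\le\varphi/n^c$.
\item[(H2)] A set containing two hubs has inner conductance at most $1/H<\varphi/r$.
\item[(H3)] If $P$ contains a hub and $W\subseteq P$ does not, then $W$ has volume at most that of $P\setminus W$.
\end{itemize}
We certify expansion by the following observation.

\begin{lemma}\label{lem:order}
Fix a linear order on $V$, a set $P\subseteq V$ and vertex weights $\mu$. Suppose that every $v\in P$ other than a hub satisfies
\begin{equation}\label{eq:order}
w(v,\{u\in P:u<v\})-w(v,\{u\in P:u>v\})\ge\varphi\,\mu(v).
\end{equation}
Then every $W\subseteq P$ without a hub satisfies $w(W,P\setminus W)\ge\varphi\,\mu(W)$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:order} over $v\in W$. The edges inside $W$ cancel.
\end{proof}

We use the lemma in two ways. For $P=V$ and $\mu=\deg$, it shows that every set of outer conductance less than $\varphi$ contains a hub. If $P$ contains exactly one hub, then every cut of $P$ has a side without a hub. In that case the lemma gives $\phi(G\{P\})\ge\varphi$ when $\mu$ is the degree in $G$, and $\phi(G[P])\ge\varphi$ when $\mu$ is the degree in $G[P]$.

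\subsection{The Dependence on $k$}

We reduce from graph colouring. Each of $k-1$ clusters has to keep a vertex cover of its own copy of a graph $\Gamma$, so it can give away only an independent set. The remaining cluster is well connected only if it receives many copies of every vertex of $\Gamma$.

\begin{lemma}\label{lem:colouring}
Let $\Gamma$ be a graph on $N$ vertices, let $1\le K\le Q$ be integers, and put $d=\lfloor Q/K\rfloor$. In time polynomial in $N$ and $Q$ one can construct an instance of $\textsc{GapPartition}(Q+1,\varphi,d/3)$ with $O(QN^2)$ vertices that is a \textsc{Yes} instance if $\chi(\Gamma)\le K$, and a \textsc{No} instance if $\chi(\Gamma)>Q$. If inner conductance is defined as $\phi(G[P])$, then one can take $\varphi=1/3$.
\end{lemma}

\begin{proof}
Let $F=3NQ$. Put $\Lambda=FN$ for the definition $\phi(G\{P\})$, and $\Lambda=1$ for the definition $\phi(G[P])$. Let $\varphi=1/(3\Lambda)$. The graph has hubs $t_0,\ldots,t_Q$ and the following further vertices, for all $a\in V(\Gamma)$, $e\in E(\Gamma)$ and $i\in[Q]$.
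\begin{itemize}
\item The vertex $x_{a,i}$ is joined to $t_i$ with weight $2FN$, and to $t_0$ with weight $2$.
\item The vertex $y_{e,i}$ has a loop of weight $\Lambda F$, and is joined to $x_{a,i}$ with weight $F$ for both endpoints $a$ of $e$.
\item The vertex $z_a$ has a loop of weight $\Lambda d$, and is joined to each of $x_{a,1},\ldots,x_{a,Q}$ with weight $1$.
\end{itemize}
Order the hubs first, then the $x$-vertices, and then the rest. We have
\[
\deg(x_{a,i})\le3FN,\qquad\deg(y_{e,i})\le3\Lambda F,\qquad\deg(z_a)=\Lambda d+Q\le2\Lambda Q.
\]
For $P=V$, the left-hand side of \eqref{eq:order} at these vertices is at least $FN$, $2F$ and $Q$ respectively. So every set of outer conductance less than $\varphi$ contains a hub.

\emph{Completeness.} Suppose that $V(\Gamma)$ is partitioned into independent sets $I_0,\ldots,I_{K-1}$. Let $P_0$ consist of $t_0$, all $z_a$, and all $x_{a,i}$ with $a\in I_{i\bmod K}$. For $i\in[Q]$, let $P_i$ consist of $t_i$, all $y_{e,i}$, and the remaining $x_{a,i}$. By (H1), it suffices to verify \eqref{eq:order} in every part.

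In $P_i$ with $i\ge1$, the left-hand side is at least $FN$ at every $x$-vertex. It is at least $F$ at every $y$-vertex, because at most one of its two neighbours lies in $P_0$. Both values are at least $\varphi$ times the degree in $G$.

In $P_0$, the left-hand side equals $1$ at every $x$-vertex, and equals some $d_a\ge d$ at $z_a$. The degrees of these vertices in $G[P_0]$ are $3$ and $\Lambda d+d_a$, which settles the case $\Lambda=1$. If $\Lambda=FN$, then their degrees in $G$ are at most $3\Lambda$ and $2\Lambda d$, which settles the other case.

\emph{Soundness.} Consider a partition in which every part has outer conductance less than $\varphi$ and inner conductance greater than $3\varphi/d=1/(\Lambda d)$. By (H2), every part contains exactly one hub. Let $P_j$ be the part of $t_j$. In view of (H3), no set $W\subseteq P_j\setminus\{t_j\}$ can carry loops of positive total weight at least $\Lambda d\cdot w(W,P_j\setminus W)$. We use this three times.

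First, $y_{e,i}\in P_i$ for all $e$ and $i$. Indeed, suppose that $y_{e,i}\in P_j$ with $j\ne i$, and let $W$ consist of all $x$- and $y$-vertices of $P_j$ with second index $i$. Only edges to $t_0$ and to $z$-vertices can join $W$ to the rest of $P_j$. So $w(W,P_j\setminus W)\le3N$, whereas $W$ carries a loop of weight $\Lambda F\ge\Lambda d\cdot3N$.

Second, taking $W=\{y_{e,i}\}$ shows that $y_{e,i}$ has a neighbour in $P_i$. Hence the set $J_i\triangleq\{a:x_{a,i}\in P_0\}$ is independent in $\Gamma$.

Third, suppose that some $a$ lies in none of $J_1,\ldots,J_Q$. Let $z_a\in P_j$, and let $W$ consist of $z_a$ and all $x_{a,i}\in P_j$ with $i\ne j$. If $j=0$, then $W=\{z_a\}$ has no edge to the rest of $P_0$. If $j\ne0$, then by the first step the only edge that can join $W$ to the rest of $P_j$ is $\{z_a,x_{a,j}\}$. In both cases $w(W,P_j\setminus W)\le1$, while $z_a$ has a loop of weight $\Lambda d$. This is a contradiction. So $J_1,\ldots,J_Q$ cover $V(\Gamma)$, and $\chi(\Gamma)\le Q$.
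\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
For every fixed $K\ge4$ it is \textsf{NP}-hard to distinguish $\chi(\Gamma)\le K$ from $\chi(\Gamma)\ge\binom{K}{\lfloor K/2\rfloor}$~\cite{KOWZ23}. For fixed $k$, we apply Lemma~\ref{lem:colouring} with $Q=k-1$ and the least $K\ge4$ for which this binomial coefficient exceeds $Q$. Then $K=O(\log k)$ and $d/3=\Omega(k/\log k)$.

For every $\xi>0$ it is also \textsf{NP}-hard to distinguish $\chi(\Gamma)\le N^{\xi}$ from $\chi(\Gamma)>N^{1-\xi}$~\cite{Zuc07}. We take $\xi=\zeta/5$, $K=\lceil N^{\xi}\rceil$ and $Q=\lfloor N^{1-\xi}\rfloor$. Then $n=O(N^3)$, and for large $N$ we have $k\ge n^{1/4}$ and $d/3=\Omega(N^{1-2\xi})\ge k^{1-\zeta}$.
\end{proof}

\subsection{Clusters of Constant Inner Conductance}

In the reduction above, an $x$-vertex of $P_0$ has almost all of its degree outside its own cluster. This forces $\varphi$ to be small under the definition $\phi(G\{P\})$. To obtain a constant $\varphi$, we pass through an intermediate problem.

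A \emph{circuit} has $k$ hubs on level $0$ and gates on levels $1,\ldots,6$. Every gate has a nonempty multiset of inputs from lower levels, and is either a \emph{choice gate} or a \emph{vote gate}. The size of the circuit is the total number of inputs of all gates. A \emph{colouring} gives the hubs $k$ distinct colours and gives every gate one of these colours. It is \emph{$\delta$-valid} if every choice gate has the colour of at least one of its inputs, and every vote gate has the colour of at least a $\delta$ fraction of its inputs.

\begin{lemma}\label{lem:circuit}
Let $0<\delta\le1/10$. A circuit of size $S\ge\max\{k,1/\delta\}$ can be converted in time polynomial in $S$ into an instance of $\textsc{GapPartition}(k,1/4,1/(8\delta))$ with weights polynomial in $S$. It is a \textsc{Yes} instance if the circuit has a $1/2$-valid colouring, and a \textsc{No} instance if the circuit has no $\delta$-valid colouring.
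\end{lemma}

\begin{proof}
Let $M=\lceil10S^4/\delta\rceil$. Every hub and every gate becomes a vertex. A vote gate on level $j$ is joined to each of its inputs with weight $M^{6-j}$, counted with multiplicity. A choice gate on level $j$ becomes the root of a complete binary tree of depth $\lceil\log_2S\rceil$. The leaves of this tree are identified with inputs of the gate, so that every input is used, and the edges between depths $h-1$ and $h$ have weight $4^hM^{6-j}$. We order the vertices by level, and within each tree by decreasing depth.

The edges built for one gate on level $j$ have total weight at most $10S^3M^{6-j}$, and there are at most $S$ gates. Therefore
\begin{equation}\label{eq:up}
\text{the edges from a gate on level $j$ to later vertices have total weight at most }\delta M^{6-j}.
\end{equation}
Let $D(v)$ be the weight of the edges from a non-hub vertex $v$ to earlier vertices. By \eqref{eq:up} and the choice of the tree weights, the edges from $v$ to later vertices weigh at most $D(v)/4$. Moreover, they weigh at most $\delta D(v)$ if $v$ is a gate, and exactly $D(v)/8$ otherwise. Since $(1/2-1/8)/(1+1/8)>1/4$, inequality \eqref{eq:order} holds at $v$ with $\varphi=1/4$ and $\mu=\deg$ whenever at least half of $D(v)$ stays inside $P$. In particular, it holds for $P=V$.

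Suppose that the circuit has a $1/2$-valid colouring. In each tree, give the colour of the root to a path from the root to a leaf of that colour. Colour the other inner vertices from the bottom up, each like one of its children. Now every non-hub vertex $v$ has at least half of $D(v)$ in its own colour. By Lemma~\ref{lem:order} and (H1), the colour classes witness a \textsc{Yes} instance.

Conversely, consider a partition whose parts have outer conductance less than $1/4$ and inner conductance greater than $2\delta$. By Lemma~\ref{lem:order} and (H2), every part contains exactly one hub, so the partition defines a colouring. Let $v$ be a gate in a part $P$. If $v$ is a vote gate, then $w(v,P\setminus\{v\})>2\delta D(v)$ by (H3). By \eqref{eq:up}, at least a $\delta$ fraction of its inputs lie in $P$. If $v$ is a choice gate with no input in $P$, let $W$ be the set of inner vertices of its tree that lie in $P$, including $v$. By \eqref{eq:up} we have $w(W,P\setminus W)\le\delta\deg(v)\le\delta\vol(W)$, which is impossible by (H3). Hence the colouring is $\delta$-valid.
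\end{proof}

A \textsc{LabelCover} instance consists of a bi-regular bipartite graph, a label set $[R]$, and a map $\pi_e:[R]\to[R]$ for every edge $e=uv$, where $u$ is a left vertex and $v$ is a right vertex. A labelling $\ell$ satisfies $e$ if $\pi_e(\ell(u))=\ell(v)$. By the PCP theorem and parallel repetition~\cite{ALMSS98,Raz98}, a 3SAT formula of size $N$ can be converted, for any $\xi\in(0,1/2)$, in time $N^{O(\log(1/\xi))}$ into an instance with $R=\xi^{-O(1)}$ and the following property. If the formula is satisfiable, then some labelling satisfies all edges. Otherwise, every labelling satisfies less than a $\xi$ fraction of them.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
Let $\delta=1/(8r)$, and take a \textsc{LabelCover} instance with $\xi=\delta^5/16$. Let $k$ be a prime with $2R/\delta\le k\le4R/\delta$. We identify the hubs and the colours with the field $\mathbb F_k$, and regard $[R]$ as a subset of $\mathbb F_k$. The circuit has the following gates, for all left vertices $u$, right vertices $v$, edges $e$, labels $\tau,\sigma\in[R]$, and $a,b,i,s\in\mathbb F_k$.
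\begin{center}
\begin{tabular}{@{}clll@{}}
\toprule
Level & Gate & Type & Inputs\\
\midrule
1 & $A(u,a,b)$ & choice & the hubs $a+b\tau$ for $\tau\in[R]$\\
2 & $B(u,\tau,i,s)$ & vote & the $k$ gates $A(u,a,b)$ with $a+b\tau=i$, and $k$ copies of hub $s$\\
3 & $C(e,\sigma,i,s)$ & choice & all $B(u,\tau,i,s)$ with $u\in e$ and $\pi_e(\tau)=\sigma$, and hub $s$\\
4 & $D(v,\sigma,i,s)$ & vote & all $C(e,\sigma,i,s')$ with $e\ni v$, $s'\in\mathbb F_k$, and as many copies of hub $s$\\
5 & $E(v,i,s)$ & choice & all $D(v,\sigma,i,s)$ with $\sigma\in[R]$\\
6 & $F(i)$ & vote & all $E(v,i,s)$, over all $v$ and $s$\\
\bottomrule
\end{tabular}
\end{center}
The index $s$ is a fallback colour for gates that are not in use. It ranges over all $k$ values, so no fallback colour is frequent enough to win a vote on a higher level.

\emph{Completeness.} Let $\ell$ satisfy all edges. Give $A(u,a,b)$ the colour $a+b\ell(u)$. Give $B(u,\tau,i,s)$ the colour $i$ if $\tau=\ell(u)$, and the colour $s$ otherwise. Give $C(e,\sigma,i,s)$, where $e=uv$, and $D(v,\sigma,i,s)$ the colour $i$ if $\sigma=\ell(v)$, and the colour $s$ otherwise. Give $E(v,i,s)$ and $F(i)$ the colour $i$. This colouring is $1/2$-valid.

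\emph{Soundness.} Fix a $\delta$-valid colouring. If an input $A(u,a,b)$ of $B(u,\tau,i,s)$ has colour $j\ne i$, then $a+b\tau=i$ and $a+b\tau'=j$ for some $\tau'\ne\tau$. Each $\tau'$ determines $(a,b)$, so there are fewer than $R<2\delta k$ such inputs for each $j$. Hence $B(u,\tau,i,s)$ has colour $i$ or $s$, and so does $C(e,\sigma,i,s)$. It follows that a colour other than $i$ and $s$ occurs on at most a $1/(2k)<\delta$ fraction of the inputs of $D(v,\sigma,i,s)$. So this gate has colour $i$ or $s$, and so does $E(v,i,s)$. By the same count, $F(i)$ has colour $i$.

Let $L_i(u)$ be the set of labels $\tau$ such that at least $2\delta k$ of the gates $A(u,a,b)$ with $a+b\tau=i$ have colour $i$. For given $(\tau,i)$, only one of these gates has $b=0$. A gate with $b\ne0$ is counted for at most one pair $(\tau,i)$, since its colour determines both $i$ and $\tau$. Therefore
\[
\sum_{i\in\mathbb F_k}|L_i(u)|\le\frac{k^2}{2\delta k-1}\le\frac{k}{\delta}.
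\]
We may thus fix $i$ such that the average of $|L_i(u)|$ over all $u$ is at most $1/\delta$.

Since $F(i)$ has colour $i$, for at least a $\delta-1/k\ge\delta/2$ fraction of the vertices $v$ there is $s\ne i$ such that $E(v,i,s)$ has colour $i$. For each such $v$, choose a label $\ell(v)$ such that $D(v,\ell(v),i,s)$ has colour $i$. Then for at least a $2\delta-1/k\ge\delta$ fraction of the edges $e=uv$ at $v$, there is $s'\ne i$ such that $C(e,\ell(v),i,s')$ has colour $i$. For each such edge, some $B(u,\tau,i,s')$ with $\pi_e(\tau)=\ell(v)$ has colour $i$, and this implies $\tau\in L_i(u)$.

So for at least a $\delta^2/2$ fraction of all edges, $L_i(u)$ contains a label that projects to $\ell(v)$. By Markov's inequality, at most a $\delta^2/4$ fraction of the edges have $|L_i(u)|>4/\delta^3$. Choosing $\ell(u)$ uniformly from $L_i(u)$, and all undefined labels arbitrarily, therefore satisfies in expectation at least a $(\delta^2/4)(\delta^3/4)=\xi$ fraction of the edges. Hence the formula is satisfiable.

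We now apply Lemma~\ref{lem:circuit}. The circuit contains a choice gate, so $n\ge S$ and the weights are polynomial in $n$. The reduction runs in time $N^{O(\log r)}$ and has $k=r^{O(1)}$, which proves the first statement. For the second, let $\log r=(\log N)^{a}$ for a constant $a$. Then $\log n=O((\log N)^{a+1})$, so the reduction takes quasi-polynomial time, and $r\ge2^{(\log n)^{1-\zeta}}$ for large $N$ once $a\ge1/\zeta$.
\end{proof}

\section{Conclusions}

We have shown that disjoint clusters can be approximated within polylogarithmic factors in nearly-linear time, and that well-separated clusters can be recovered individually from any graph. For partitions, on the other hand, a loss of nearly $k$ is unavoidable unless $\mathsf P=\mathsf{NP}$. Two questions remain open. The first is whether a constant ratio $\rho_G(k+1)/\rho_G(k)$ suffices for Corollary~\ref{cor:gap}; our proof only reduces this to approximating the sparsest cut within a constant factor. The second is to determine the right power of $k$ for partitions when $\phi(G\{P_i\})$ is a constant, where the best possible ratio lies between $k^{\Omega(1)}$ and $O(k)$.

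\end{document}
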